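# The inverse problem for categories of perverse sheaves

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a complex manifold $X$, a closed conic Lagrangian subvariety $\Lambda\subset T^*X$ and a field $k$. The perverse sheaves of [BBD] whose singular support lies in $\Lambda$ form an abelian category $\mathrm{Perv}_\Lambda(X,k)$. Although it is defined inside a derived category, it can usually be written as the category $\mathrm{mod}(A)$ of finite-dimensional modules over an algebra.

The algebra is known in many cases. Galligo, Granger and Maisonobe [GGM] computed it for normal crossings, Braden and Grinberg [BG] for rank stratifications, and Kapranov and Schechtman [KaS] for real arrangements. There are general results too. Following the gluing construction of MacPherson and Vilonen [MV], Gelfand, MacPherson and Vilonen [GMV] obtained descriptions by finitely presented algebras. Treumann [Tr], and then Cipriani and Woolf [CW], gave conditions on a stratification for the algebra to be finite-dimensional.

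All these results go from the geometry to the algebra. The inverse problem is to decide which algebras occur. Much less is known about it, and we know of no earlier classification. Serre [Se] showed that every finite group is the fundamental group of a projective manifold, so its group algebra occurs with $\Lambda$ the zero section. Dorobisz [Do] and Eardley and Manoharmayum [EM] showed that every complete noetherian local ring with finite residue field is a universal deformation ring. This controls the commutative deformations of one representation, but not a whole category. The familiar examples have strong special properties, such as Koszulity [BGS].

The aim of this paper is to solve the inverse problem for finite-dimensional algebras over $\mathbb F_p$. The only restriction turns out to be the one imposed by Verdier duality.

Chapter 1 fixes the notation. In Chapter 2 we take for $\Lambda$ the conormal variety $\Lambda_S$ of a hypersurface with singularities $xy=z^m$. Each such singularity imposes the additive relation $1+T+\dots+T^{m-1}=0$ on a monodromy operator, and we glue these local descriptions. In Chapter 3 we present rings with involution, up to Morita equivalence, by relations of this kind. In Chapter 4 we construct projective surfaces carrying prescribed relations.

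In Chapter 5 we deduce the main results.

**Theorem 0.1.** *Let $A$ be a nonzero finite ring with an involution. There is an irreducible surface $S\subset\mathbb P^3(\mathbb C)$ such that, for every field $k$,*
$$\mathrm{Perv}_{\Lambda_S}(\mathbb P^3,k)\simeq\mathrm{mod}(A\otimes_{\mathbb Z}k).$$

**Theorem 0.2.** *For a nonzero finite-dimensional $\mathbb F_p$-algebra $B$, the following are equivalent:*

1. *$\mathrm{mod}(B)\simeq\mathrm{Perv}_\Lambda(X,\mathbb F_p)$ for some $X$ and $\Lambda$;*
2. *this holds with $X=\mathbb P^3$ and $\Lambda$ irreducible;*
3. *$B$ is Morita equivalent to an algebra with an involution.*

In particular, every finite-dimensional algebra over a finite field occurs as a direct factor. The dimension three cannot be lowered.

Chapter 6 treats infinite-dimensional algebras and characteristic zero. There the Lagrangian is fixed and only the open set varies.

**Theorem 0.3.** *Let $\ell$ be an odd prime and $S=\{xy=z^\ell(z-1)\}\subset\mathbb C^4$. For every nonzero finitely presented $\mathbb Z[1/\ell]$-algebra $A$ with an involution, there is a bounded open set $X\subset\mathbb C^4$ such that*
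$$\mathrm{Perv}_{\Lambda_S}(X,k)\simeq\mathrm{mod}(A\otimes_{\mathbb Z} k)$$
*for every field $k$ of characteristic different from $\ell$.*

We do not settle the inverse problem for projective $X$ when the algebra is infinite-dimensional or $k$ has characteristic zero. In the latter case Hodge theory is known to constrain deformations of local systems [KM].

## Chapter 1. Definitions and notations

This chapter collects the conventions and the standard facts that we use.

### 1.1 Rings

Rings are associative and unital. An *involution* is an additive map $a\mapsto a^*$ with $(ab)^*=b^*a^*$ and $a^{**}=a$. Equivalences of $k$-linear categories are $k$-linear.

**Examples.** The identity is an involution of a commutative ring. For any ring $B$, the exchange of factors is an involution of $B\times B^{\mathrm{op}}$.

**Definition 1.1.** For an element $g$ of finite order $m$ in a group $G$, put $N(g)=1+g+\dots+g^{m-1}$. For a set $\Theta$ of such elements, $\mathcal R(G,\Theta)$ is the quotient of $\mathbb ZG$ by the two-sided ideal generated by the $N(g)$, $g\in\Theta$.

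### 1.2 Perverse sheaves

Constructible complexes have finite-dimensional stalks. For a closed analytic subset $Z\subset X$, we write $\Lambda_Z$ for the closure of the conormal bundle of $Z^{\mathrm{reg}}$. The following facts hold over any field. See [KS, §§5.4, 8.5, 8.6, 10.3] and [GM] for (P1)–(P4), and [BBD] for (P5).

- **(P1)** The singular support $SS(F)$ is defined locally and projects onto the support of $F$. Its irreducible components are conormal varieties, so they have dimension $\dim X$. It is the union of the singular supports of the perverse cohomology sheaves of $F$. If $F$ is perverse, it contains the singular support of every subquotient.
- **(P2)** For a closed connected submanifold $Z$, a perverse sheaf has singular support in $\Lambda_Z$ if and only if it is a shifted local system on $Z$.
- **(P3)** If $f:Y\to X$ is a proper map of manifolds and $L$ is a local system, then $SS(Rf_*L)\subset\{(f(y),\xi):\xi\circ df_y=0\}$.
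- **(P4)** Let $F$ be perverse and $x\in X$. Let $\mathcal L$ be the intersection of a small ball around $x$ with $\{\lambda=\epsilon\}$, where $\lambda$ is a general linear form in coordinates centred at $x$ and $\epsilon\neq0$ is small. Then $T_x^*X\subset SS(F)$ if and only if $\chi(F_x)\neq\chi(\mathcal L,F)$. Indeed, the vanishing cycles of $\lambda$ detect this component and lie in a single degree.
- **(P5)** The intermediate extension from an open set is the unique extension with no nonzero subobject or quotient supported on the complement. It is fully faithful, and it commutes with finite direct images and shifted smooth inverse images.

We write $IC(L)$ for the intermediate extension of a shifted local system $L$.

## Chapter 2. Perverse sheaves on a hypersurface with singularities of type A

We first treat one singularity, and then pass to a global description.

### 2.1 Local description

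For $m\ge2$, let $S_m=\{xy=z^m\}\subset\mathbb C^3$. It is the quotient of $\mathbb C^2$ by $\mu_m$ acting with weights $(1,-1)$. Its link $K$ has fundamental group $\mathbb Z/m$.

**Definition 2.1.** A local system on $S_m\setminus\{0\}$ satisfies the *norm condition* if $N=1+T+\dots+T^{m-1}$ is zero, where $T$ is the monodromy of a generator of $\mathbb Z/m$.

**Lemma 2.2.** *We have $SS(IC(L))\subset\Lambda_{S_m}$ if and only if $L$ satisfies the norm condition.*

*Proof.* Put $F=IC(L)$. By (P2), the only possible extra component is $T_0^*\mathbb C^3$.

A general plane section of $S_m$ through $0$ has an ordinary double point. The set $\mathcal L\cap S_m$ is a Milnor fibre of this double point, hence an annulus. Thus $\chi(\mathcal L,F)=0$.

The stalk $F_0$ has two cohomology groups, in degrees $-2$ and $-1$:
$$H^0(K,L)=\ker(T-1),\qquad H^1(K,L)=\ker N/\operatorname{im}(T-1).$$
Hence
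$$\chi(F_0)=\dim\ker(T-1)+\dim\operatorname{im}(T-1)-\dim\ker N=\operatorname{rank}N.$$
We conclude by (P4). ∎

**Remark.** The characteristic of $k$ may divide $m$. For $L$ constant, these stalks were computed by Juteau [Ju].

### 2.2 Gluing

Let $S\subset X$ be a reduced hypersurface of dimension $d\ge2$, and let $f:Y\to X$ be its normalization.

**Definition 2.3.** We call $S$ *admissible* if every $y\in Y$ is of one of the following types.

- (a) $Y$ is smooth at $y$ and $f$ is an immersion at $y$.
- (b) $d=2$, $Y$ is smooth at $y$, $df_y$ has rank one, and all other points near $y$ are of type (a).
- (c) $f$ is an embedding near $y$, with image $S_m\times\mathbb C^{d-2}$ in suitable coordinates centred at $f(y)$.

The norm condition makes sense for a local system on $Y^{\mathrm{reg}}$ at each point of type (c).

**Theorem 2.4.** *Let $S$ be admissible. The functor $L\mapsto f_*IC(L)$ is an equivalence from the category of local systems on $Y^{\mathrm{reg}}$ satisfying all the norm conditions to $\mathrm{Perv}_{\Lambda_S}(X,k)$.*

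*Proof.* Let $L$ be any local system on $Y^{\mathrm{reg}}$. Near $x\in X$, the sheaf $f_*IC(L)$ is a direct sum of perverse sheaves $F^y$ indexed by $y\in f^{-1}(x)$. We examine each type.

- In type (a), $SS(F^y)\subset\Lambda_S$ by (P2).
- In type (b), this inclusion holds away from $x$. By (P3), $SS(F^y)\cap T^*_xX$ has dimension at most two, so it contains no component of $SS(F^y)$. The inclusion therefore holds everywhere.
- In type (c), $F^y$ is a shifted inverse image from $\mathbb C^3$. By Lemma 2.2, the inclusion holds if the norm condition does. Otherwise $SS(F^y)$ contains the conormal variety of $\{0\}\times\mathbb C^{d-2}$, which is not a component of $\Lambda_S$.

Thus $f_*IC(L)$ lies in $\mathrm{Perv}_{\Lambda_S}(X,k)$ exactly when $L$ satisfies all the norm conditions.

Restriction of local systems from $Y^{\mathrm{reg}}$ to $f^{-1}(S^{\mathrm{reg}})=S^{\mathrm{reg}}$ is fully faithful. By (P5), so is our functor.

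Now let $F\in\mathrm{Perv}_{\Lambda_S}(X,k)$. By (P2), it restricts to $L^\circ[d]$ on $S^{\mathrm{reg}}$ for a local system $L^\circ$. By (P1), it has no nonzero subquotient supported on $\operatorname{Sing}S$. Hence $F=f_*IC(L^\circ)$, and $F$ decomposes locally as above.

At a point $y$ of type (a), the summand $F^y$ is supported on a smooth branch of $S$. The only local component of $\Lambda_S$ lying over this branch is its conormal bundle. By (P2), $F^y$ is a shifted local system.

So $L^\circ$ extends over the points of type (a). It also extends over those of type (b), because a punctured ball in $\mathbb C^2$ is simply connected. Therefore $F=f_*IC(L)$ for a local system $L$ on $Y^{\mathrm{reg}}$. By the first part, $L$ satisfies the norm conditions. ∎

## Chapter 3. Rings with involution and norm relations

In this chapter $m>1$ is odd and squarefree, and $A$ is a nonzero $\mathbb Z[1/m]$-algebra with an involution. We prove the following statement.

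**Theorem 3.1.** *There are a group $G$, a finite set $\Theta\subset G$ of elements whose orders are primes dividing $m$, and an integer $r\geq1$ such that*
$$\mathcal R(G,\Theta)[1/m]\simeq M_r(A).$$
*If $m$ is not prime, it is already invertible in $\mathcal R(G,\Theta)$. If the ring $A$ is finite (resp. finitely generated), so is the group $G$.*

As in [Do] and [EM], we recover a ring from the commutator relations between elementary matrices. The norm relations serve to exclude all other representations.

### 3.1 Definition of the group

Put $\mathcal O=\mathbb Z[1/m,e^{2\pi i/m}]$ and $B=\mathcal O\otimes A$, and extend the involution $\mathcal O$-linearly. For $g\in M_3(B)$, put $(g^\dagger)_{ij}=g_{ji}^*$.

Let $E\subset GL_3(B)$ be generated by the matrices $e_{ij}(b)=1+bE_{ij}$, $i\ne j$. Let $H$ be generated by $E$ and the diagonal matrices with entries in $\mu_m$. For a prime $\ell\mid m$, let $\Theta_\ell$ be the set of diagonal matrices with all three entries in $\mu_\ell\setminus\{1\}$. Put $\Theta=\bigcup_\ell\Theta_\ell$.

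Consider the ring $\mathcal M=M_3(B)\times M_3(B)$ and the homomorphism
$$\rho:H\to\mathcal M^\times,\qquad\rho(g)=\big(g,(g^\dagger)^{-1}\big).$$
For $t\in\Theta$, the element $\rho(t)-1$ is invertible, so $\rho$ kills $N(t)$. For distinct $i,j,h$,
$$(\rho e_{ij}(b)-1)(\rho e_{jh}(1)-1)=(bE_{ih},0),$$
and the product in the opposite order is $(0,b^*E_{hi})$. Hence $\rho(E)$ generates the ring $\mathcal M$.

### 3.2 Computation of the quotient ring

**Lemma 3.2.** *Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be orthogonal idempotents of a ring $R$. Let $\beta_{ij}:B\to\varepsilon_iR\varepsilon_j$, for $i\neq j$, be additive maps such that $\beta_{ij}(b)\beta_{jh}(c)=\beta_{ih}(bc)$ for distinct $i,j,h$. Then there is an additive and multiplicative map $M_3(B)\to R$ sending $bE_{ij}$ to $\beta_{ij}(b)$ and $BE_{ii}$ into $\varepsilon_iR\varepsilon_i$.*

*Proof.* For distinct $i,j,h$ we have
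$$\beta_{ij}(b)\beta_{ji}(c)=\beta_{ij}(b)\beta_{jh}(c)\beta_{hi}(1)=\beta_{ih}(bc)\beta_{hi}(1).$$
So $\beta_{ii}(b):=\beta_{ij}(b)\beta_{ji}(1)$ does not depend on $j$, and $\beta_{ij}(b)\beta_{ji}(c)=\beta_{ii}(bc)$.

Writing $\beta_{ii}(b)=\beta_{ih}(b)\beta_{hi}(1)$ gives
$$\beta_{ii}(b)\beta_{ij}(c)=\beta_{ij}(bc),\qquad\beta_{ji}(c)\beta_{ii}(b)=\beta_{ji}(cb).$$
The first identity implies $\beta_{ii}(b)\beta_{ii}(c)=\beta_{ii}(bc)$. The remaining products vanish by orthogonality. ∎

**Proposition 3.3.** *Let $\ell\mid m$ be prime and $R=\mathcal R(H,\Theta)[1/\ell]$. There is a unital ring homomorphism $\Phi:\mathcal M\to R$ with $\Phi(\rho(g))=g$ for $g\in E$. Its image contains the diagonal matrices with entries in $\mu_\ell$.*

*Proof.* Let $\zeta\in\mathcal O$ have order $\ell$. Let $t_i$ be the diagonal matrix with $\zeta$ in place $i$ and $1$ elsewhere, and let $D=\langle t_1,t_2,t_3\rangle$. Put
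$$z=t_1t_2t_3,\qquad\varepsilon_i=1-N(t_i)/\ell.$$
The element $z$ is central and $N(z)=0$ in $R$. Thus $(z-1)\sum_{a=0}^{\ell-1}az^a=\ell$, and $z-1$ is invertible.

*Step 1. The $\varepsilon_i$ are orthogonal idempotents with sum $1$.*

It suffices to check this in $\mathcal R(D,\Theta_\ell)[1/\ell]$, after the faithfully flat extension of scalars adjoining the $\ell$-th roots of unity. This ring then becomes a product indexed by the characters $\chi\in\mathbb F_\ell^3$ such that $\chi\cdot v\neq0$ for all $v\in(\mathbb F_\ell^\times)^3$.

Since $\ell$ is odd, $0$ is a sum of two, and also of three, nonzero elements of $\mathbb F_\ell$. So these $\chi$ have exactly one nonzero coordinate. As $\varepsilon_i$ is the indicator function of $\chi_i\neq0$, the claim follows. We also obtain
$$t_i=z\varepsilon_i+(1-\varepsilon_i).\tag{1}$$

*Step 2. The blocks of an elementary matrix.*

Let $i,j,h$ be distinct. The element $e_{ij}(b)$ commutes with $t_h$, hence with $\varepsilon_h$. We have $t_ie_{ij}(b)t_i^{-1}=e_{ij}(\zeta b)$ and $t_i\varepsilon_h=\varepsilon_h$. It follows that $e_{ij}((\zeta-1)b)\varepsilon_h=\varepsilon_h$.

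Since $\zeta-1$ is a unit, every $e_{ij}(b)$ acts trivially on $\varepsilon_h$. We can therefore write
$$e_{ij}(b)=\varepsilon_h+\alpha_{ij}(b)+\beta_{ij}(b)+\gamma_{ij}(b)+\delta_{ij}(b),$$
where the last four terms lie in $\varepsilon_iR\varepsilon_i$, $\varepsilon_iR\varepsilon_j$, $\varepsilon_jR\varepsilon_i$ and $\varepsilon_jR\varepsilon_j$ respectively.

*Step 3. Every product of a $\beta$ and a $\gamma$, in either order, is zero.*

We have $N(z)=N(z^2)=0$. Conjugating by the powers of $t_i$ and using (1) gives
$$\beta_{ij}(b)=\frac1\ell\sum_{a=0}^{\ell-1}z^{-a}e_{ij}(\zeta^ab),\qquad\gamma_{ij}(c)=\frac1\ell\sum_{a=0}^{\ell-1}z^{a}e_{ij}(\zeta^ac).$$
These two elements commute. Their product thus lies in $\varepsilon_iR\varepsilon_i\cap\varepsilon_jR\varepsilon_j=0$.

The elements $e_{ij}(b)-1$ and $e_{ih}(c)-1$ commute. Taking the $(j,h)$ block of their product gives $\gamma_{ij}(b)\beta_{ih}(c)=0$. Likewise $e_{ih}(b)-1$ and $e_{jh}(c)-1$ commute, and the $(i,j)$ block gives $\beta_{ih}(b)\gamma_{jh}(c)=0$. All other mixed products vanish by orthogonality.

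*Step 4. The diagonal blocks are trivial.*

By Step 3 and $e_{ij}(b)e_{ij}(-b)=1$, the blocks $\alpha_{ij}(b)$ and $\delta_{ij}(b)$ are invertible in $\varepsilon_iR\varepsilon_i$ and $\varepsilon_jR\varepsilon_j$. Consider the relation
$$e_{ij}(b)e_{jh}(c)=e_{ih}(bc)e_{jh}(c)e_{ij}(b).\tag{2}$$
Using Step 3, its $(i,i)$ and $(h,h)$ blocks read
$$\alpha_{ij}(b)=\alpha_{ih}(bc)\alpha_{ij}(b),\qquad\delta_{jh}(c)=\delta_{ih}(bc)\delta_{jh}(c).$$
Hence $\alpha_{ih}=\varepsilon_i$ and $\delta_{ih}=\varepsilon_h$ identically. Thus $e_{ij}(b)=1+\beta_{ij}(b)+\gamma_{ij}(b)$, and the maps $\beta_{ij}$ and $\gamma_{ij}$ are additive.

*Step 5. Definition of $\Phi$.*

The $(i,h)$ and $(h,i)$ blocks of (2) now read
$$\beta_{ij}(b)\beta_{jh}(c)=\beta_{ih}(bc),\qquad\gamma_{ih}(bc)=-\gamma_{jh}(c)\gamma_{ij}(b).$$
So Lemma 3.2 applies to the $\beta_{ij}$, and also to the maps $\beta'_{ij}(b)=-\gamma_{ji}(b^*)$. By Step 3, the two resulting images of $M_3(B)$ annihilate each other. Their sum is an additive and multiplicative map $\Phi:\mathcal M\to R$.

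Put $u=\Phi(1)$. The identity
$$g=1-u+\Phi(\rho(g))\tag{3}$$
holds for elementary matrices. Both sides are multiplicative, so it holds for all $g\in E$.

*Step 6. The map $\Phi$ is unital.*

By Whitehead's lemma, $t_it_j^{-1}\in E$ for $i\neq j$. By (3), $t_it_j^{-1}(1-u)=1-u$. Multiplying on the left by $\varepsilon_i$ and using (1), we get $(z-1)\varepsilon_i(1-u)=0$. Hence $\varepsilon_i(1-u)=0$ for every $i$, and $u=1$.

It follows that $\varepsilon_i=\Phi(E_{ii},E_{ii})$. Finally, $t_i=\varepsilon_it_it_j^{-1}+1-\varepsilon_i$ lies in the image of $\Phi$. ∎

### 3.3 Proof of Theorem 3.1

For each prime $\ell\mid m$, Proposition 3.3 gives a homomorphism $\mathcal M\to\mathcal R(H,\Theta)[1/m]$. These homomorphisms agree on $\rho(E)$, so they coincide. Their image contains the generators of $H$, and $\rho$ is a left inverse. Hence $\rho$ induces
$$\mathcal R(H,\Theta)[1/m]\simeq\mathcal M=M_3(A)\otimes(\mathcal O\times\mathcal O).$$

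Let $\Delta=\mathrm{Gal}(\mathbb Q(\mu_m)/\mathbb Q)\times\langle\tau\rangle$, with $\tau$ of order two. The Galois group acts on $H$ and $\mathcal M$ through $\mathcal O$. We let $\tau$ act on $H$ by $g\mapsto(g^\dagger)^{-1}$, and on $\mathcal M$ by exchanging the factors. Then $\Theta$ is stable and $\rho$ is equivariant. Put $G=H\rtimes\Delta$.

The algebra $\mathcal O\times\mathcal O$ is Galois over $\mathbb Z[1/m]$ with group $\Delta$, and free of rank $|\Delta|$. Its crossed product with $\Delta$ is therefore its full ring of $\mathbb Z[1/m]$-linear endomorphisms [CHR]. Thus
$$\mathcal R(G,\Theta)[1/m]\simeq\mathcal M\rtimes\Delta\simeq M_{3|\Delta|}(A).$$

Suppose that $\ell\neq\ell'$ are primes dividing $m$. In $\mathcal R(H,\Theta)/(\ell')$ the prime $\ell$ is invertible, so this ring receives a unital homomorphism from $\mathcal M$. Since $\ell'$ is invertible in $\mathcal M$, this ring is zero. So $\ell'$ is invertible in $\mathcal R(H,\Theta)$, and therefore in $\mathcal R(G,\Theta)$.

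If $A$ is finite, then $G$ is finite. If $A$ is finitely generated, so is $B$, and (2) shows that $E$ is finitely generated. Hence so is $G$. ∎

## Chapter 4. Surfaces with prescribed stabilizers

The Godeaux–Serre construction [Se] gives a complete intersection on which a given finite group acts freely. We modify it to obtain chosen fixed points, all of type A. For this we choose both the character of the ambient representation and the residues of the degrees of the equations.

**Theorem 4.1.** *Let $G$ be a finite group and $\mathcal S$ a set of subgroups of prime order, stable under conjugation. There is a smooth simply connected projective surface $Z$ with an action of $G$ such that:*

1. *only finitely many points have a nontrivial stabilizer;*
2. *each nontrivial stabilizer is cyclic, contains a member of $\mathcal S$, and acts on the tangent plane by $\psi\oplus\psi^{-1}$ for a faithful character $\psi$;*
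3. *every member of $\mathcal S$ is the stabilizer of a point.*

*Proof.* **The representation.** For a cyclic subgroup $K$ of squarefree order, put $s(K)=0$ if $K=1$ or $K\in\mathcal S$, and $s(K)=-1$ otherwise. Define integers $\theta(K)$ recursively by
$$\sum_{K'\subset K}\mu(|K'|)\,\theta(K')=s(K),$$
where $\mu$ is the Möbius function. Put $\theta(g)=\theta(\langle g\rangle)$ if $g$ has squarefree order, and $\theta(g)=0$ otherwise.

This is a class function, it depends only on $\langle g\rangle$, and $\theta(1)=0$. For an irreducible character $\xi$, the sum $\sum_g\theta(g)\overline{\xi(g)}$ is a Galois-invariant algebraic integer. Hence $|G|\theta$ is a virtual character.

For a large integer $a$, let $W$ be the representation with character $a\cdot\mathrm{reg}+|G|\theta$. Its dimension is $w=a|G|$. For a subgroup $K$ and a character $\psi:K\to\mathbb C^\times$, the eigenspace $W_\psi$ satisfies
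$$\dim W_\psi=\frac w{|K|}+\frac{|G|}{|K|}\sum_{g\in K}\theta(g)\overline{\psi(g)}.\tag{4}$$
The second term does not depend on $a$.

Suppose that $\psi$ is faithful, so that $K$ is cyclic. Let $K_0$ be the largest subgroup of $K$ of squarefree order. The primitive $n$-th roots of unity sum to $\mu(n)$, so the sum in (4) equals $s(K_0)$.

**The equations.** Choose integers $d_1,\dots,d_{w-3}\ge2|G|$ such that the list $d_1,\dots,d_{w-3},0,1,-1$ contains each residue modulo $|G|$ exactly $a$ times. Let $\mathcal P$ be the space of tuples $P=(P_j)$ of $G$-invariant forms on $W$ with $\deg P_j=d_j$. We take for $Z\subset\mathbb P(W)$ the zero set of a general $P$.

Partition $\mathbb P(W)$ into the sets $U(K,\psi)$ of lines whose stabilizer is exactly $K$ and acts on the line by $\psi$. Each is open in $\mathbb P(W_\psi)$.

Fix $x\in U(K,\psi)$. Let $T_x$ be the tangent space of $\mathbb P(W)$ at $x$, and put $V_x=\bigoplus_j\mathcal O(d_j)_x$. As a representation of $K$, we have $V_x=\bigoplus_j\psi^{-d_j}$.

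Forms of degree at least $2|G|$ have arbitrary 1-jets along the orbit of $x$. Averaging over $G$ gives two facts.

- The condition $P(x)=0$ has codimension $\nu=\#\{j:\psi^{d_j}=1\}$ in $\mathcal P$.
- Subject to this condition, $dP_x$ is an arbitrary element of $\mathrm{Hom}_K(T_x,V_x)$.

If $o$ is the order of $\psi$, then $\nu=w/o-1$ for $o>1$, and $\nu=w-3$ for $o=1$.

**The strata.** There are four cases.

*Case $K=1$.* Here $\dim U(K,\psi)=\nu+2$, and the non-surjective maps $T_x\to V_x$ have codimension three. So a general $P$ has surjective differential at all its zeros in this stratum.

*Case $\psi$ not faithful.* Here $\nu\ge2w/|K|-3$. By (4), $\dim U(K,\psi)<\nu$ for large $a$. So $Z$ misses this stratum.

*Case $K\ne1$, $\psi$ faithful and $K_0\notin\mathcal S$.* By (4), $\dim W_\psi<w/|K|$. Again $\dim U(K,\psi)<\nu$, and $Z$ misses this stratum.

*Case $\psi$ faithful and $K_0\in\mathcal S$.* Here $K$ has prime power order and $\theta$ vanishes on $K$. So $W|_K$ is a multiple of the regular representation, and $\dim\mathbb P(W_\psi)=\nu$. Hence $Z$ meets this stratum in finitely many points. The choice of the $d_j$ gives
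$$T_x\oplus1\simeq\psi^{-1}\otimes W|_K\simeq W|_K\simeq V_x\oplus1\oplus\psi\oplus\psi^{-1}.$$
A general equivariant map $T_x\to V_x$ is thus surjective, with kernel $\psi\oplus\psi^{-1}$. The pairs $(x,P)$ with $P(x)=0$ and $dP_x$ not surjective form a set of dimension less than $\dim\mathcal P$. A general $P$ therefore has no such zero.

So $Z$ is a smooth complete intersection surface satisfying 1 and 2. It is connected and simply connected by the Lefschetz theorem.

**Existence of the fixed points.** Let $K\in\mathcal S$ and let $\psi$ be faithful. Then $\dim W_\psi=w/|K|$. By (4), the eigenspaces of larger subgroups have smaller dimension when $a$ is large. So $U(K,\psi)$ contains a point $x$.

Choose $P$ with $P(x)=0$ and $dP_x$ surjective. The $\nu$ equations with $\psi^{d_j}=1$ meet transversally at $x$ inside $U(K,\psi)$, and the other equations vanish identically there. Hence every nearby tuple also has a zero in $U(K,\psi)$.

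The set of tuples with such a zero is constructible and has nonempty interior. It therefore contains a dense Zariski open set. This proves 3. ∎

## Chapter 5. Applications to surfaces in $\mathbb P^3$

We now combine the three preceding chapters. We then show that the involution is necessary.

### 5.1 Proof of Theorem 0.1

Let $m$ be a product of two distinct odd primes not dividing $|A|$. Theorem 3.1 gives a finite group $G$ and a set $\Theta$ with $\mathcal R(G,\Theta)\simeq M_r(A)$. Apply Theorem 4.1 to the set $\mathcal S$ of conjugates of the groups $\langle t\rangle$, $t\in\Theta$, and put $Y=Z/G$.

The surface $Y$ is normal and projective, and its singularities are of the form $S_n$. Removing finitely many points from $Z$ leaves it simply connected, so $\pi_1(Y^{\mathrm{reg}})=G$. The local fundamental groups are identified with the stabilizers.

Every member of $\mathcal S$ is a stabilizer. Every other nontrivial stabilizer $K$ contains some $C\in\mathcal S$, and $\sum_{g\in K}g$ is a multiple of $\sum_{g\in C}g$. The local systems satisfying the norm conditions are therefore exactly the finite-dimensional modules over $\mathcal R(G,\Theta)\otimes k$.

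Embed $Y$ in a large projective space, and let $f:Y\to\mathbb P^3$ be a general linear projection. It is finite and birational onto an irreducible surface $S$, so it is the normalization of $S$.

At a singular point of $Y$, the embedded Zariski tangent space is a $\mathbb P^3$. The centre of the projection misses it, so the point is of type (c). At a given smooth point, the conditions $\operatorname{rank}df\le1$ and $df=0$ have codimensions two and six on the centre. So finitely many smooth points are of type (b), and the others are of type (a).

Thus $S$ is admissible, and Theorem 2.4 gives
$$\mathrm{Perv}_{\Lambda_S}(\mathbb P^3,k)\simeq\mathrm{mod}(M_r(A)\otimes k)\simeq\mathrm{mod}(A\otimes k).\qquad∎$$

### 5.2 Proof of Theorem 0.2

Theorem 0.1 gives 3 ⇒ 2, and 2 ⇒ 1 is clear. The implication 1 ⇒ 3 is a standard piece of Morita theory (compare [Fi]), and we give the argument.

Verdier duality $\mathbb D$ preserves $\mathcal C=\mathrm{Perv}_\Lambda(X,\mathbb F_p)$, because $\Lambda=-\Lambda$. The biduality isomorphisms $\eta_F:F\to\mathbb D\mathbb DF$ satisfy $\mathbb D(\eta_F)\circ\eta_{\mathbb DF}=\mathrm{id}$.

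Let $\omega_0$ be the forgetful functor on $\mathcal C\simeq\mathrm{mod}(B)$, and put
$$\omega(F)=\omega_0(F)\oplus\omega_0(\mathbb DF)^\vee.$$
This functor is exact and faithful, so it is represented by a projective generator. Hence $A=\mathrm{End}(\omega)$ is Morita equivalent to $B$.

Define a natural perfect pairing between $\omega(F)$ and $\omega(\mathbb DF)$ by
$$\langle(v,\lambda),(v',\lambda')\rangle_F=\lambda(v')+\lambda'(\eta_Fv).$$
The identity satisfied by $\eta$ gives $\langle y,\eta_Fx\rangle_{\mathbb DF}=\langle x,y\rangle_F$.

For $a\in A$, define $a^*\in A$ by $\langle a^*x,y\rangle_F=\langle x,ay\rangle_F$. Then $(ab)^*=b^*a^*$, and
$$\langle a^{**}x,y\rangle_F=\langle a^*y,\eta_Fx\rangle_{\mathbb DF}=\langle y,\eta_Fax\rangle_{\mathbb DF}=\langle ax,y\rangle_F.$$
So $*$ is an involution. ∎

### 5.3 Consequences

**Corollary 5.1.** *Let $k$ be algebraic over $\mathbb F_p$ and let $B\neq0$ be any finite-dimensional $k$-algebra. Then $\mathrm{mod}(B)$ is a direct factor of $\mathrm{Perv}_{\Lambda_S}(\mathbb P^3,k)$ for some irreducible surface $S$.*

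*Proof.* Write $B=B_0\otimes_{k_0}k$ with $k_0$ finite. Then $B$ is a direct factor of $B_0\otimes_{\mathbb F_p}k$. Apply Theorem 0.1 to $B_0\times B_0^{\mathrm{op}}$. ∎

**Corollary 5.2.** *Let $\Pi$ be a nonempty finite set of primes. There is an irreducible surface $S\subset\mathbb P^3$ such that $\Lambda_S$ is the singular support of a constructible complex over $k$ if and only if $\operatorname{char}k\in\Pi$.*

*Proof.* Apply Theorem 0.1 to $\prod_{p\in\Pi}\mathbb F_p$, and use (P1). ∎

Conormal varieties that are not characteristic varieties of $\mathcal D$-modules were found in [CHL]. The dependence of characteristic cycles on the coefficient field is studied in [VW].

**Proposition 5.3.** *If $X$ is projective of dimension at most two, then $\mathrm{Perv}_\Lambda(X,\mathbb F_p)$ is not equivalent to $\mathrm{mod}(\mathbb F_{p^2})$.*

*Proof.* We may assume that $X$ is connected. We show that the category, if nonzero, has a simple object with endomorphism ring $\mathbb F_p$. If $\Lambda$ contains the zero section or a cotangent fibre, we take a constant sheaf or a skyscraper.

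Otherwise $X$ is a surface, and a simple object is $IC(L)$ on an irreducible curve $C$. At any $x\in C$, (P4) gives
$$\sum_b\dim L^{T_b}=\operatorname{rank}L\cdot\sum_b\operatorname{mult}(b),$$
where $b$ runs over the branches at $x$ and $T_b$ is the local monodromy. So all branches are smooth. The intersection complex of $C$ with constant coefficients then has singular support $\Lambda_C\subset\Lambda$, and it is the required object. ∎

## Chapter 6. Applications to open subsets of $\mathbb C^4$

We prove Theorem 0.3. General position now replaces the construction of Chapter 4.

**The group.** Apply Theorem 3.1 with $m=\ell$. Let $\Gamma$ be the free group on a finite generating set of $G$ containing $\Theta$.

The kernel of $\mathbb Z[1/\ell]\Gamma\to M_r(A)$ is generated by the elements $1+t+\dots+t^{\ell-1}$ for $t\in\Theta$, and the elements $q-1$ for $q$ a relator of $G$. Since $M_r(A)$ is finitely presented, finitely many $q$ suffice. Let $G_1$ be the quotient of $\Gamma$ by these relators and the $t^\ell$. Then $G_1$ is finitely presented and
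$$\mathcal R(G_1,\Theta)[1/\ell]\simeq M_r(A).$$

Choose a finite connected 2-complex $Q$ with fundamental group $G_1$. After attaching cylinders, we may assume that it contains disjoint embedded circles $c_t$ representing the conjugacy classes of the $t\in\Theta$.

**The hypersurface.** Write $S=S'\times\mathbb C$, with $S'=\{xy=z^\ell(z-1)\}\subset\mathbb C^3$. The only singular point of $S'$ is the origin, where it is isomorphic to $S_\ell$. So $S$ is normal and admissible.

The open subset $\{x\neq0\}\simeq\mathbb C^\times\times\mathbb C$ of $S'\setminus\{0\}$ induces a surjection on fundamental groups. Its generating loop contracts in the line $\{y=0,\ z=1\}$. Hence $S^{\mathrm{reg}}$ is simply connected.

**The open set.** Let $C$ be a small closed conical neighbourhood of $0$ in $S'$. Choose disjoint closed discs $D_t\subset\mathbb C$ for $t\in\Theta$, and put
$$M=S^{\mathrm{reg}}\setminus\bigcup_t\operatorname{int}(C\times D_t).$$
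This is a real 6-manifold with boundary. Both $M$ and $S^{\mathrm{reg}}$ deformation retract onto $(S'\setminus\operatorname{int}C)\times\mathbb C$, so $M$ is simply connected.

Send each $c_t$ to an embedded loop in $\partial C\times\operatorname{int}D_t$ that generates its fundamental group $\mathbb Z/\ell$. Since $M$ is simply connected and $\dim Q=2$, this extends to a map $Q\to M$. By general position [RS], we may take it to be a piecewise linear embedding that meets $\partial M$ only in the $c_t$.

Let $V\subset S$ be the interior of the union of the sets $C\times D_t$ and a regular neighbourhood of $Q$ in $M$. Then $V\cap\operatorname{Sing}S$ consists of one disc for each $t$. The space $V^{\mathrm{reg}}$ is homotopy equivalent to $Q$ with a copy of the lens space $\partial C$ attached along each $c_t$.

By van Kampen's theorem, $\pi_1(V^{\mathrm{reg}})=G_1$, since $t^\ell=1$ already holds in $G_1$. The local fundamental group along the disc indexed by $t$ is generated by a conjugate of $t$.

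Choose a bounded open set $X\subset\mathbb C^4$ with $X\cap S=V$. If $\operatorname{char}k\neq\ell$, Theorem 2.4 gives
$$\mathrm{Perv}_{\Lambda_S}(X,k)\simeq\mathrm{mod}(\mathcal R(G_1,\Theta)\otimes k)\simeq\mathrm{mod}(A\otimes k).\qquad∎$$

**Remark.** The theorem covers every nonzero finitely presented algebra with involution over a prime field. Over $\mathbb F_p$, take $\ell\neq p$. Over $\mathbb Q$, the algebra and its involution are defined over $\mathbb Z[1/n]$ for some multiple $n$ of $\ell$.

## Summary

We determine the finite-dimensional $\mathbb F_p$-algebras whose modules form a category of perverse sheaves with prescribed singular support. They are the algebras Morita equivalent to an algebra with involution, and each nonzero one is realized by the conormal variety of an irreducible surface in $\mathbb P^3$. A singularity of type A imposes an additive relation on monodromy. We present rings by such relations and construct surfaces that carry exactly the required ones. On open subsets of $\mathbb C^4$, the same method realizes finitely presented algebras with involution over any prime field.
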